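\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks, breaklinks, linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\yy}{\mathbf y}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title[Counting subrings and orders]
{Counting subrings of $\Z^n$ and orders \\ in number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be either $\Z^n$ or the ring of integers of a number field of degree $n$. The number of subrings of $R$ of index at most $X$ grows like a power $X^{\alpha}$, and a problem going back to Bhargava asks for the exponent. For large $n$, a construction of Brakenhoff and an estimate of Kaplan, Marcinek and Takloo-Bighash place $\alpha$ between about $0.1716\,n$ and $0.5\,n$. In this paper we close this linear gap by proving that
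$$(3-2\sqrt2)(n-1)<\alpha\le(3-2\sqrt2)\,n+30$$
for all $n\ge2$. One counting step in the proof resembles a method of Goodwin, Mosch and R\"ohrle for counting the conjugacy classes in Sylow $p$-subgroups of finite Chevalley groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Z^n$ be the ring of integer vectors with componentwise multiplication. The number of its additive subgroups of index at most $X$ has order of magnitude $X^n$. A problem attributed to Bhargava asks how many of these subgroups are subrings. The same question for the ring of integers of a number field asks for the number of its orders of bounded discriminant.

To treat both cases together, let $R$ be the maximal order in a product of number fields of total degree $n$. Let $N_R(X)$ be the number of subrings of $R$ which contain $1$ and have index at most $X$, and put
$$ \alpha(R):=\limsup_{X\to\infty}\frac{\log N_R(X)}{\log X}. $$
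For $2\le n\le5$ this exponent equals $1$. This follows from work of Datskovsky and Wright \cite{DW} for $n=3$, of Nakagawa \cite{NA} and Liu \cite{LI} for $n=4$, and of Kaplan, Marcinek and Takloo-Bighash \cite{KMT} for $n=5$. Sulca \cite{SU} showed that the exponent for a number field depends only on its degree.

For larger $n$ much less is known. Brakenhoff \cite{BR} constructed large families of subrings lying between $\Z+p^2R$ and $\Z+pR$. They lead to the bound
\begin{equation}
\label{e:lower}
\alpha(R)\ \ge\ \max_{0\le k\le n-1}\frac{k(n-1-k)+1}{n-1+k},
\end{equation}
see Isham \cite{IS}. For a recent treatment of the corresponding local bound, see Blas Pereda and Sulca \cite[Prop.\ 2.18]{BPS}. The right hand side of \eqref{e:lower} is asymptotic to $\theta n$, where throughout the paper
$$ \theta:=3-2\sqrt2=0.171572\dots. $$
The best upper bound that we know of for $n>5$ is $\alpha(R)\le n/2-7/6$, proved in \cite{KMT}. So the rate at which $\alpha(R)$ grows with $n$ was undetermined by a factor of almost three.

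In this paper, we show that Brakenhoff's families give the true rate, and we determine $\alpha(R)$ up to a bounded error.

\begin{thm}
\label{thm:main}
Let $R$ be the maximal order in a product of number fields of total degree $n\ge2$. Then
$$ \theta(n-1)<\alpha(R)\le\theta n+30. $$
More precisely, $\alpha(R)\le\theta n+r+1$ for every positive integer $r$ with $\binom{r+1}{2}>n$, and $\alpha(R)\le\theta n+21$ for $n\ge420$. In particular, $\alpha(\Z^n)/n$ tends to $3-2\sqrt2$ as $n\to\infty$.
\end{thm}

The new part of the theorem is the upper bound, which improves on \cite{KMT} for all $n\ge31$. It also holds for subrings that are not required to contain $1$. We do not determine the exact value of $\alpha(R)$ for any individual $n\ge6$; it may be that \eqref{e:lower} is always an equality.

One counting step in our method resembles the algorithm of Goodwin, Mosch and R\"ohrle \cite{GMR}, which rests on \cite{GO}. That algorithm builds up the orbits of a unipotent group one step at a time along a filtration. Each step is an inert point or a ramification point, and the rank of a matrix with polynomial entries decides which. The orbits fall into families on which this pattern is constant, and each family is counted separately. To count subrings, we first choose a few elements of a subring at which certain polynomial matrices have their generic elementary divisors. These elements confine the subring between two lattices, and the lattices in between are then counted by means of inert and ramification points.

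Several other ingredients have precedents. Describing an object by a few of its elements, together with a container that they determine, goes back to Kleitman and Winston \cite{KW}. Sims \cite{SI} and Poonen \cite{PO} use a few generators to control all products when enumerating $p$-groups and finite commutative algebras. Lemma \ref{lem:derivative} is a relative of the classical fact that the different lies in the conductor.

The paper is organized as follows. Section \ref{sec:theor} contains the reduction to large primes and the basic counting lemma. The procedure that encloses a subring between two lattices is described in Section \ref{sec:proc}. In Section \ref{sec:resul} we deduce the lower bound and an upper bound with error $O(\sqrt n)$. Finally, in Section \ref{sec:error} we reduce the error to a constant.

\section{Theoretical background}
\label{sec:theor}

Let $p$ be a prime and let $v$ be the $p$-adic valuation. Modules are $\Z_p$-modules, and $\len M$ is the length of $M$. We call a module \textit{$s$-generated} if it can be generated by at most $s$ elements. Submodules and quotients of an $s$-generated module are again $s$-generated.

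Put $A:=R\otimes\Z_p$. A \textit{lattice} is a submodule $I\subseteq A$ of finite index, and its \textit{colength} is $\len(A/I)$. We call $I$ \textit{multiplicative} if $I\cdot I\subseteq I$, and we write $f_e(A)$ for the number of multiplicative lattices of colength $e$. The Dirichlet series that counts the multiplicatively closed subgroups of finite index in $R$ has the Euler product
$$ \zeta_R(s)=\prod_p\zeta_{R,p}(s),\qquad \zeta_{R,p}(s)=\sum_{e\ge0}f_e(R\otimes\Z_p)\,p^{-es}. $$
Its abscissa of convergence is at least $\alpha(R)$.

We use one theorem from the literature on such series. By du Sautoy and Grunewald \cite[\S\S4--5]{DSG}, for any ring additively isomorphic to $\Z^n$ the abscissa of convergence of each local factor $\zeta_{R,p}$ is strictly smaller than that of $\zeta_R$. This allows us to ignore finitely many primes.

\begin{lem}
\label{lem:global}
Suppose that there are constants $C$ and $\tau$ such that $f_e(R\otimes\Z_p)\le C^ep^{\tau e}$ for all $e\ge1$ and all but finitely many $p$. Then $\alpha(R)\le\tau+1$.
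\end{lem}

\begin{proof}
Let $\sigma>\tau+1$. For all sufficiently large $p$ we have
$$ \zeta_{R,p}(\sigma)\le1+\sum_{e\ge1}(Cp^{\tau-\sigma})^e\le1+2Cp^{\tau-\sigma}, $$
so the product over these primes converges. If the abscissa of $\zeta_R$ were larger than $\tau+1$, we could choose $\sigma$ below it and above the abscissae of the finitely many remaining factors. Then $\zeta_R(\sigma)$ would converge, which is a contradiction.
\end{proof}

Next we set up the analogue of the dichotomy in \cite[\S2]{GMR}. Let $M$ be a finite module and put $\mu_i:=\dim_{\F_p}p^{i-1}M/p^iM$ and $|\mu|:=\sum_i\mu_i=\len M$. Fix a composition series
$$ M=M_0\supset M_1\supset\dots\supset M_{|\mu|}=0 $$
that refines the filtration by the $p^iM$. We say that $j$ has \textit{level} $i$ if $p^{i-1}M\supseteq M_{j-1}\supset M_j\supseteq p^iM$. A submodule $N$ acts on $M/M_j$ by translations, and exactly one of the following holds.
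\begin{itemize}
\item[(I)] The elements of $M_{j-1}/M_j$ all lie in one $N$-orbit, that is, $M_{j-1}\subseteq M_j+N$. Then $j$ is an \textit{inert point} of $N$.
\item[(R)] The elements of $M_{j-1}/M_j$ lie in pairwise distinct $N$-orbits. Then $j$ is a \textit{ramification point} of $N$.
\end{itemize}
For $c\in\{\mathrm I,\mathrm R\}^{|\mu|}$, let $X_c$ be the \textit{family} of submodules whose inert points are the $j$ with $c_j=\mathrm I$. Let $\nu_i$ be the number of $j$ of level $i$ with $c_j=\mathrm R$. Then $\nu_i\le\mu_i$, and every $N\in X_c$ satisfies
$$ \nu_i=\dim_{\F_p}p^{i-1}(M/N)/p^i(M/N),\qquad |\nu|:=\textstyle\sum_i\nu_i=\len(M/N). $$
The exponent in the next lemma is the one in Birkhoff's formula \cite{BI} for the number of subgroups of an abelian $p$-group.

\begin{lem}
\label{lem:family}
We have $|X_c|\le p^{\sum_i\nu_i(\mu_i-\nu_i)}$.
\end{lem}

\begin{proof}
For $N\in X_c$ we determine $N_j:=N\cap M_j$ by descending induction on $j$. If $j$ is a ramification point, then $N_{j-1}=N_j$.

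Let $j$ be an inert point of level $i$, and fix $m_j\in M_{j-1}\setminus M_j$. Then $N_{j-1}=N_j+\Z_p(m_j+w)$ for some $w\in M_j$, and only the class of $w$ modulo $N_j$ matters. Since $p(m_j+w)\in N_j$, this class lies in a prescribed coset of the $p$-torsion of $M_j/N_j$. The module $M_j/N_j$ embeds in $p^{i-1}(M/N)$, which is $\nu_i$-generated. So there are at most $p^{\nu_i}$ choices for $N_{j-1}$. As there are $\mu_i-\nu_i$ inert points of level $i$, the lemma follows.
\end{proof}

The constant $\theta$ enters through the identity
\begin{equation}
\label{e:theta}
\theta u(u+x)-x(u-x)=\bigl(x-(\sqrt2-1)u\bigr)^2\ \ge\ 0.
\end{equation}
It shows that the exponent in Lemma \ref{lem:family} is at most $\theta n(|\mu|+|\nu|)$ if $M$ is $n$-generated. Our aim is therefore to find lattices $J\subseteq I\subseteq H$ around a given multiplicative lattice $I$ such that $\len(H/J)\le\len(A/H)$, and such that there are few possibilities for $J$ and $H$.

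\section{The procedure}
\label{sec:proc}

From now on $p$ is unramified in $R$ and $p>2n(2^n+2)$. Thus $A$ is a product of at most $n$ unramified discrete valuation rings. We fix integers $e\ge1$ and $r\ge1$ with
$$ \binom{r+1}{2}>n. $$
To a tuple $\yy=(y_1,\dots,y_r)\in A^r$ we attach the following data.
\begin{itemize}
\item The module $Y$ spanned by $y_1,\dots,y_r$.
\item The lattice $K$ spanned by $p^eA$ and the products $y_iy_j$, and the lattice $J:=Y+K$.
\item The module $\Rel$ of quadratic forms $Q\in\Z_p[X_1,\dots,X_r]$ with $Q(\yy)=0$.
\item The submodule $Y_0\subseteq Y$ spanned by the values $(\partial Q/\partial X_i)(\yy)$ for $Q\in\Rel$ and $1\le i\le r$.
\item The ideal $\fb:=Y_0A+p^eA$, and the lattice $B:=Y+\fb$. We write $g$ for the colength of $B$.
\item An element $b\in Y_0+p^eA$ with $bA=\fb$.
\end{itemize}
To see that $b$ exists, note that for each factor of $A$ the elements of $Y_0+p^eA$ whose valuation in that factor is not minimal form a proper subspace modulo $p(Y_0+p^eA)$. Since $p>n$, these subspaces do not cover the whole space.

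We say that an ideal $\fd$ of finite index in $A$ is \textit{thin} for $\yy$ if the image of $Y$ in $A/\fd$ is $(r-1)$-generated. The last item of our data is
$$ H:=\{w\in A\mid bw\in K\}\ \cap\bigcap_{\fd\text{ thin}}(Y+\fd). $$

\begin{lem}
\label{lem:corank}
There is an integer $0\le s<r$ such that $Y/Y_0$ is $s$-generated and
\begin{equation}
\label{e:corank}
\binom{r+1}{2}-\binom{r-s+1}{2}\le n.
\end{equation}
In particular, $B/\fb$ is $s$-generated, $\fb$ is thin, and $H\subseteq B$.
\end{lem}

\begin{proof}
The module $\Rel$ is the kernel of a map from a free module of rank $\binom{r+1}{2}$ to the free module $A$. So its reduction modulo $p$ has dimension at least $\binom{r+1}{2}-n$. Let $\Lambda$ be the space of linear forms over $\F_p$ spanned by the partial derivatives of this reduction, and let $s:=r-\dim\Lambda$. By Nakayama's lemma, $Y/Y_0$ is $s$-generated. Since $p$ is odd, the reduction of $\Rel$ lies in $\Sym^2\Lambda$. This gives \eqref{e:corank}, and then $s<r$ because $\binom{r+1}{2}>n$.
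\end{proof}

Now let $I$ be a multiplicative lattice of colength $e$, so that $p^eA\subseteq I$. Choose a basis $z_1,\dots,z_n$ of $I$ and write the elements of $I^r$ as $y_i=\sum_kt_{ik}z_k$. The \textit{valuation} of a polynomial in the $t_{ik}$ is the least valuation of its coefficients.

The lattice $K$ is generated by the $y_iy_j$ and by $p^e$ times a fixed basis of $A$. Let $P(t)$ be the matrix of the coordinates of these generators in that basis. Its entries are polynomials in the $t_{ik}$, and the colength of $K$ is the least valuation of an $n\times n$ minor of $P(t)$ evaluated at $\yy$. We call $\yy\in I^r$ \textit{generic} for $I$ if the following two conditions hold.
\begin{itemize}
\item[(G1)] The colength of $K$ equals the least valuation of the $n\times n$ minors of $P(t)$, regarded as polynomials.
\item[(G2)] We have $I\subseteq Y+\fd$ for every ideal $\fd$ that is thin for $\yy$.
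\end{itemize}

\begin{lem}
\label{lem:generic}
There is a union $G(I)$ of at least half of the cosets of $(pI)^r$ in $I^r$ which consists of generic tuples.
\end{lem}

\begin{proof}
Let $F$ be a nonzero polynomial in the $t_{ik}$ over an unramified extension of $\Z_p$. Whether $v(F(t))=v(F)$ holds depends only on $t$ modulo $p$. By the Schwartz--Zippel bound, it fails for a proportion of at most $(\deg F)/p$ of the residue classes. Condition (G1) follows from one such equality, with $\deg F\le2n$.

For (G2), choose an unramified extension $O$ of $\Z_p$ with $A\otimes O=O^n$. Let $Z$ be the $n\times n$ matrix over $O$ with rows $z_1,\dots,z_n$, so that $tZ$ has rows $y_1,\dots,y_r$. For a set $S$ of $k\le\min\{r,n\}$ columns, let $F_S$ be the minor of $tZ$ on the first $k$ rows and the columns in $S$. By the Cauchy--Binet formula, $v(F_S)$ is the least valuation of a $k\times k$ minor of $Z$ on the columns in $S$. We require $v(F_S(t))=v(F_S)$ for all $S$. This gives at most $2^n$ conditions, each of degree at most $n$.

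Suppose that these conditions hold, and let $\fd\otimes O=\bigoplus_ap^{\delta_a}O$. Divide column $a$ of both $Z$ and $tZ$ by $p^{\delta_a}$. For each $k\le\min\{r,n\}$, the two resulting matrices have the same least valuation of a $k\times k$ minor. So their first $\min\{r,n\}$ elementary divisors agree. An elementary divisor $p^{\sigma}$ contributes a cyclic summand of length $\max\{0,-\sigma\}$ to the image of $I$, respectively $Y$, in $A/\fd$. Hence the $r$ largest invariant factors of these two images agree. If $\fd$ is thin, then the $r$-th invariant factor is trivial, so the images have the same length and are equal. This proves (G2).

The excluded proportion is at most $n(2^n+2)/p<1/2$.
\end{proof}

\begin{lem}
\label{lem:derivative}
If $\yy$ is generic for $I$, then $bI\subseteq K$.
\end{lem}

\begin{proof}
Since $p^eA\subseteq K$, it is enough to show that $(\partial Q/\partial X_i)(\yy)\,z\in K$ for all $Q\in\Rel$, $z\in I$ and $1\le i\le r$. Let $k_0$ be the colength of $K$. By Nakayama's lemma, some $n$ of the listed generators of $K$ form a basis $g_1,\dots,g_n$ of $K$.

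Let $u$ be an indeterminate. Replace $y_i$ by $y_i+uz$, and denote the resulting tuple and generators by $\yy(u)$ and $g_k(u)$. The polynomial
$$ D(u):=\det\bigl(Q(\yy(u)),g_2(u),\dots,g_n(u)\bigr) $$
is a $\Z_p$-linear combination of minors of $P(t)$, in which $t$ has been replaced by an integral affine function of $u$. By (G1), all its coefficients are divisible by $p^{k_0}$. As $Q(\yy)=0$, the coefficient of $u$ is
$$ \det\bigl((\partial Q/\partial X_i)(\yy)\,z,\ g_2,\dots,g_n\bigr). $$
Now $\det(g_1,\dots,g_n)$ has valuation $k_0$. By Cramer's rule, the $g_1$-coordinate of $(\partial Q/\partial X_i)(\yy)\,z$ lies in $\Z_p$. The same argument applies to the other coordinates.
\end{proof}

We can now show that $J$ and $H$ enclose $I$ in the required way.

\begin{lem}
\label{lem:enclose}
If $\yy$ is generic for $I$, then $bH\subseteq J\subseteq I\subseteq H\subseteq B$. Moreover,
\begin{equation}
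\label{e:length}
\len(H/J)\le g-\len\bigl((Y_0+bB)/bB\bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $bH\subseteq K\subseteq J$ by definition, and $J\subseteq I$ because $I$ is multiplicative. Lemma \ref{lem:derivative} and (G2) give $I\subseteq H$, and Lemma \ref{lem:corank} gives $H\subseteq B$.

Both $\len(H/bH)$ and $\len(A/bA)$ equal the valuation of the determinant of multiplication by $b$. Therefore,
$$ \len(H/J)=\len(A/\fb)-\len(J/bH)=g+\len(B/\fb)-\len(J/bH). $$
Since $bH\subseteq bB\subseteq\fb$, the module $J/bH$ maps onto $(J+bB)/bB$. This in turn maps onto $(J+\fb)/\fb=B/\fb$, with a kernel that contains $(Y_0+bB)/bB$. The inequality follows.
\end{proof}

It remains to explain how the tuples are used for counting. For $\yy\in A^r$, let $m(\yy)$ be the number of multiplicative lattices $I$ of colength $e$ with $\yy\in G(I)$. Give $A^r$ the Haar measure of total mass $1$. Each $G(I)$ has measure at least $\frac12p^{-re}$, so
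\begin{equation}
\label{e:count}
f_e(A)\le2p^{re}\int_{A^r}m(\yy)\,d\yy.
\end{equation}
Suppose that $m(\yy)>0$, and put $d:=\len(B/H)$. We apply Lemma \ref{lem:family} to $M=H/J$ and its submodules $I/J$. Every family that contains one of these submodules satisfies
\begin{equation}
\label{e:index}
e=g+d+|\nu|.
\end{equation}
By \eqref{e:length} we have $|\mu|\le g\le e$, so there are at most $2^e$ families. Hence
\begin{equation}
\label{e:fibre}
m(\yy)\le2^e\max_{\nu}\,p^{\sum_i\nu_i(\mu_i-\nu_i)},
\end{equation}
where the maximum is over the $\nu$ that satisfy \eqref{e:index} and $0\le\nu_i\le\mu_i$.

\section{The results}
\label{sec:resul}

The procedure immediately gives the correct leading term.

\begin{thm}
\label{thm:sqrt}
If $\binom{r+1}{2}>n$, then $f_e(A)\le2^{e+1}p^{(\theta n+r)e}$. Consequently, $\alpha(R)\le\theta n+r+1$.
\end{thm}

\begin{proof}
We have $\mu_i\le n$ for all $i$, and $|\mu|\le g$. So \eqref{e:theta} and \eqref{e:index} give
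$$ \sum_i\nu_i(\mu_i-\nu_i)\le\theta n(|\mu|+|\nu|)\le\theta ne. $$
The first claim now follows from \eqref{e:count} and \eqref{e:fibre}, and the second from Lemma \ref{lem:global}.
\end{proof}

For completeness, we recall the proof of the lower bound from \cite{BR} and \cite{IS}.

\begin{lem}
\label{lem:lower}
The inequality \eqref{e:lower} holds, and its right hand side is larger than $\theta(n-1)$.
\end{lem}

\begin{proof}
Put $m:=n-1$. Let $W\subseteq R/pR$ be a subspace of codimension $k$ which contains $1$, and let $\widetilde W$ be its preimage in $R$. Then $\Z+p\widetilde W$ is a subring, because $(p\widetilde W)^2\subseteq p^2R\subseteq p\widetilde W$. It has index $p^{m+k}$, and it determines $W$. There are at least $p^{k(m-k)}$ choices for $W$. Summing over the primes $p\le X^{1/(m+k)}$ gives
$$ N_R(X)\gg X^{(k(m-k)+1)/(m+k)}/\log X. $$
If $k$ is the integer nearest to $(\sqrt2-1)m$, then \eqref{e:theta} gives $k(m-k)+1\ge\theta m(m+k)+\frac34$.
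\end{proof}

Table \ref{tab:results} compares the bounds for some values of $n$. Its last entry uses Theorem \ref{thm:const} below.

\begin{table}[!h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|r|r|r|r|}
\hline
$n$ & lower bound & upper bound of \cite{KMT} & Theorem \ref{thm:main} \\
\hline
$50$ & $8.40$ & $23.84$ & $19.58$ \\
$100$ & $16.98$ & $48.84$ & $32.16$ \\
$1000$ & $171.40$ & $498.84$ & $192.58$ \\
\hline
\end{tabular}
\vspace{1mm}
\caption{Bounds for $\alpha(R)$.}
\label{tab:results}
\end{table}

\section{The error term for large degree}
\label{sec:error}

The term $r$ in Theorem \ref{thm:sqrt} is the price of choosing $y_1,\dots,y_r$ freely in $A$. We now show that almost all of this price can be recovered, which allows us to take $r$ proportional to $n$. Throughout this section, until the final example, we assume that
$$ n\ge420,\qquad r=\lfloor\theta n/2\rfloor. $$
Then $36\le r\le n$ and $15r-105>\frac{15}{2}\theta n-120>n$. For $s\ge15$ the left hand side of \eqref{e:corank} is at least $15r-105$. So $\binom{r+1}{2}>n$, and Lemma \ref{lem:corank} holds with $s\le14$. In particular, $Y/Y_0$ and $B/\fb$ are $14$-generated.

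In the next three lemmas $\yy$ is generic for $I$, and $\mu$ refers to $M=H/J$.

\begin{lem}
\label{lem:width}
We have $\mu_i\le n-r$ for all $i$.
\end{lem}

\begin{proof}
The module $Y$ has rank $r$. Otherwise all the ideals $p^jA$ would be thin, and (G2) would give $I\subseteq Y$, although $I$ has rank $n\ge r$. Hence $p^j\fb$ is not thin for large $j$. Since $\fb$ is thin, there is some $j\ge0$ such that $p^j\fb$ is thin and $p^{j+1}\fb$ is not.

The first property gives $H\subseteq Y+p^j\fb$, and the second gives $Y\cap p^{j+1}\fb\subseteq pY$. Therefore,
$$ Y\cap pH\subseteq Y\cap(pY+p^{j+1}\fb)=pY. $$
So $y_1,\dots,y_r$ are linearly independent in $H/pH$. They lie in $J$, and thus $H/J$ is $(n-r)$-generated.
\end{proof}

\begin{lem}
\label{lem:depth}
There is an integer $h\ge0$ such that:
\begin{enumerate}
\item $|\mu|+(r-28)h\le g$, and
\item $\sum_{i>h}\mu_i\le d$.
\end{enumerate}
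\end{lem}

\begin{proof}
Let $\overline Y$ be the image of $Y$ in $A/\fb^2$, and let $h\ge0$ be minimal such that $p^h\overline Y$ is $(r-1)$-generated.

(1): For $h=0$ this follows from \eqref{e:length}, so let $h\ge1$. Then $p^{h-1}\overline Y$ needs $r$ generators. Since $Y/Y_0$ is $14$-generated, the image of $p^{h-1}Y_0$ in $A/\fb^2$ needs at least $r-14$ generators. The kernel of $A/\fb^2\to A/bB$ is $bB/b\fb\cong B/\fb$, which is also $14$-generated. So the image of $p^{h-1}Y_0$ in $A/bB$ needs at least $r-28$ generators. This means that $(Y_0+bB)/bB$ has at least $r-28$ cyclic summands of length at least $h$. Now (1) follows from \eqref{e:length}.

(2): Let $\fd:=\{w\in A\mid p^hw\in\fb^2\}$. The image of $Y$ in $A/\fd$ is isomorphic to $p^h\overline Y$, so $\fd$ is thin. Hence $H\subseteq Y+\fd$, and therefore $p^hH\subseteq Y+\fb^2\subseteq J+bB$. Using $bH\subseteq J$, we get
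\[
\sum_{i>h}\mu_i=\len\bigl((p^hH+J)/J\bigr)\le\len\bigl((bB+J)/J\bigr)\le\len(bB/bH)=d. \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:exponent}
If $\nu$ satisfies \eqref{e:index} and $0\le\nu_i\le\mu_i$ for all $i$, then
$$ \sum_i\nu_i(\mu_i-\nu_i)\le\theta ne+6g-r(e-g). $$
\end{lem}

\begin{proof}
We first note that
\begin{equation}
\label{e:convex}
u^2\le(n+30)(u-28)\qquad\text{for }36\le u\le n.
\end{equation}
By convexity it is enough to check this at $u=36$, where it is clear, and at $u=n$, where it is equivalent to $n\ge420$.

Let $h$ be as in Lemma \ref{lem:depth}. For $i\le h$ put $u:=\mu_i+r$. Then $36\le u\le n$ by Lemma \ref{lem:width}. So \eqref{e:theta} and \eqref{e:convex} give
$$ \nu_i(\mu_i-\nu_i)+r\nu_i=\nu_i(u-\nu_i)\le\theta(n+30)(\mu_i+r-28)+\theta n\nu_i. $$
For $i>h$, we apply \eqref{e:theta} with $u=\mu_i$ and obtain
$$ \nu_i(\mu_i-\nu_i)+r\nu_i\le\theta(n+30)\mu_i+\theta n\nu_i+r\mu_i. $$
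Summing over $i$ and using both parts of Lemma \ref{lem:depth} yields
$$ \sum_i\nu_i(\mu_i-\nu_i)+r|\nu|\le\theta(n+30)g+\theta n|\nu|+rd. $$
Add $rd$ to both sides. Since $2r\le\theta n$ and $30\theta<6$, the right hand side is then at most $\theta n(g+d+|\nu|)+6g$. The claim follows from \eqref{e:index}.
\end{proof}

\begin{thm}
\label{thm:const}
If $n\ge420$, then
$$ f_e(A)\le8(e+1)^{n+1}2^e\,p^{(\theta n+20)e}. $$
Consequently, $\alpha(R)\le\theta n+21$.
\end{thm}

\begin{proof}
We split the integral in \eqref{e:count} according to the pair $(\fb,B)$ attached to $\yy$. There are at most $(e+1)^n$ ideals $\fb$ that contain $p^eA$, and $0\le g\le e$ whenever $m(\yy)>0$.

Fix $\fb$ and $g$. The module $B/\fb$ is $14$-generated, so it is generated by at least a proportion $\prod_{k\ge1}(1-p^{-k})>1/4$ of the $14$-tuples of its elements. The total number of $14$-tuples in $A/\fb$ is $p^{14g}|B/\fb|^{14}$. Hence there are at most $4p^{14g}$ possibilities for $B$.

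The tuples that belong to $(\fb,B)$ lie in $B^r$, which has measure $p^{-rg}$. By \eqref{e:fibre} and Lemma \ref{lem:exponent}, their contribution to $p^{re}\int m(\yy)\,d\yy$ is at most
$$ p^{re}\cdot p^{-rg}\cdot2^ep^{\theta ne+6g-r(e-g)}=2^ep^{\theta ne+6g}. $$
Summing over all pairs and using $g\le e$ gives the first claim. The second follows from Lemma \ref{lem:global}.
\end{proof}

Theorem \ref{thm:main} follows from Lemma \ref{lem:lower} and Theorems \ref{thm:sqrt} and \ref{thm:const}. For $n<420$ we take $r=29$ in Theorem \ref{thm:sqrt}, which is allowed because $\binom{30}{2}=435$.

The idea behind the proof can be stated briefly. A few generic elements of $I$ have more products than $A$ has dimensions, so they satisfy many quadratic relations. The derivatives of these relations supply an element $b$ for which $I/J$ lies in both the kernel and the image of multiplication by $b$ on $A/J$. Kernel and cokernel have the same length, and this reduces the count to the optimization problem solved by Brakenhoff's families. The constant in Theorem \ref{thm:const} comes from the at most $14$ generators of $I$ that may lie outside $\fb$.

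\begin{exmp}
\label{exmp:outside}
Such generators do occur, so the constant cannot be removed simply by proving that $B=\fb$. Let $n\ge3$ and $r<n$, and consider the multiplicative lattice $I=p\Z_p\cdot1+p^2A$, which has colength $e=2n-1$. Let $\yy$ be generic for $I$.

The module $Y$ has generators $y_1',\dots,y_r'$ of which all but $y_1'$ lie in $p^2A$. So the image of $K$ in $A/p^4A$ is spanned by the $r$ products $y_1'y_i'$, and hence $p^3A\not\subseteq K$. Every $w\in I\setminus p^2A$ satisfies $wI\supseteq p^3A$. Thus Lemma \ref{lem:derivative} forces $b\in p^2A$. Therefore $\fb\subseteq p^2A$, whereas $B$ contains $I$.
\end{exmp}

\end{document}
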